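# Pareto optimality is recurrence of a random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the Pareto optimal competitive equilibria of economies with countably many households, goods and industries, under uniform bounds on substitutability. Equilibrium prices and quantities define a reversible random walk between households and primary factors. A household can be made better off at nobody's expense if and only if it is a transient state of this walk. The resources that can be withdrawn without harm are given, up to explicit constants, by an electrical capacity. Nothing is assumed about lifetimes, population, growth or relative prices. We derive explicit extensions of Cass's criterion to overlapping generations with unequal lifetimes and unrestricted prices, and to economies with many sectors, with or without uncertainty. We also show that the golden rule can be inefficient, and that neither of our two curvature assumptions can be dropped.

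## 1. Introduction

Malinvaud [18] and Samuelson [23] discovered that competitive prices do not guarantee efficiency over an infinite horizon. Every market may clear and every agent may optimize, and yet it may be possible to give more to everyone. This raises the problem of deciding, from prices and quantities, which equilibria are Pareto optimal.

Cass [9] solved the problem for the one-sector growth model. Under bounds on curvature, a path with present-value prices $p_t$ is efficient exactly when $\sum_t1/p_t=\infty$. Balasko and Shell [2] and Okuno and Zilcha [22] proved analogues for overlapping generations who live for two periods, and Geanakoplos and Polemarchakis [15] allowed for unbounded populations. Recently Dognini [13] has admitted unbounded per capita endowments and strictly convex production, again with a series that has one term for each date. Under uncertainty there are characterizations by Chattopadhyay and Gottardi [10] and, with production, by Barbie, Hagedorn and Kaul [3]. Bloise and Calciano [5] treat a robust form of inefficiency, and Bloise and Reichlin [6] give a test by a dominant root.

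These criteria attach one number to each date or date-event. Less is known when the economy does not reduce to a single chain of generations or a single capital stock. For households with unequal lifetimes, Molina-Abraldes and Pintos-Clapés [21] give necessary conditions and sufficient conditions. These agree under restrictions on relative prices, and the authors show that otherwise they need not. For production, Mitra [20] unified the one-sector criteria, and particular multisector models are treated in [17, 19]. We know of no criterion for a general pattern of consumption and production. Indeed, prices and the aggregate consumption of each generation do not determine the answer (Section 5.1).

In this article we give such a criterion. Start at a household, pick a dollar of its spending at random, and follow that dollar up the supply chain until it is paid to a primary factor. Then pick a random dollar's worth of that factor, and follow it down the supply chain to the household that consumes it. Repeat. Theorem 3.1 says that **the equilibrium is Pareto optimal if and only if this walk, started at any household, returns there almost surely.** The theorem also measures the waste in an inefficient equilibrium by a capacity. Theorem 3.2 bounds Debreu's coefficient of resource utilization on both sides by powers of the spectral radius of the walk.

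The proof has three ingredients. First, we trace a reallocation along supply chains, which turns production into an exchange of factor services; this viewpoint is familiar from trade theory [1]. Second, we bound the possible gains using finitely supported welfare weights. This is Blyth's method [7] from statistical decision theory, and our estimate is modelled on one of Eaton [14], who, following Brown [8], related admissibility to recurrence. Third, we construct explicit improvements from superharmonic functions.

Cass's series turns out to be the resistance of a half-line. Theorem 4.2 gives the correct series for unequal lifetimes with no restriction on prices. Under our curvature assumptions, this supplies the full characterization missing in [21]. Theorems 4.3 and 4.4 treat economies with any number of sectors. In Section 5 we show, among other things, that the golden rule is inefficient if survival probabilities have a heavy enough tail.

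Our curvature assumptions are stated in unit-free form, and are not literally those of the papers cited. We consider only countable economies and interior equilibria. Each industry has one output, apart from the extension after Theorem 4.4.

## 2. Preliminaries

### 2.1. Economies and curvature

We measure all quantities relative to the equilibrium under study. Ownership plays no role, so equilibria with money or lump-sum transfers are included.

**Definition 2.1.** An *economy* consists of the following.

(i) Countable sets $I$ of households, $J_0$ of *factors* (goods in fixed supply) and $J_1$ of produced goods. Each $k\in J_1$ is made by one industry, also called $k$. We write $J=J_0\cup J_1$ for the goods and $N=I\cup J_1$ for the *buyers*. In an exchange economy $J_1=\emptyset$.

(ii) Numbers $v_{nj}\ge0$, the present value of the equilibrium purchase of good $j$ by buyer $n$, and numbers $m_x\in(0,\infty)$ for $x\in I\cup J$, such that
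$$\sum_{j}v_{nj}=m_n\quad(n\in N),\qquad\sum_{n}v_{nj}=m_j\quad(j\in J).$$
Thus markets clear and industries break even. Decreasing returns are represented by fixed factors. The budget and cost shares are $a_{nj}=v_{nj}/m_n$.

(iii) Technologies and preferences. A *bundle* for $n$ is a family $y_n=(y_{nj})$ of nonnegative numbers, indexed by the goods with $v_{nj}>0$; other goods are of no use to $n$. Here $y_{nj}$ is a multiple of the equilibrium quantity, so the equilibrium bundle is $\mathbf 1$. Industry $k$ has a production function $F_k\ge0$ with $F_k(\mathbf 1)=1$. Household $i$ has a set $U_i$ of bundles at least as good as $\mathbf 1$, and a set $U_i^+\subseteq U_i\setminus\{\mathbf 1\}$ of strictly better ones.

Let $(X_t)$ be the Markov chain with transition probabilities $a_{nj}$, stopped at the time $\tau$ when it reaches $J_0$. We require that $\tau<\infty$ almost surely from every starting point.

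The last requirement says that all costs are ultimately factor costs. It holds if production takes time and there is a first date, or if factors have a cost share bounded away from zero.

An *allocation* $(y,z)$ consists of bundles $y_n$ and supplies $z_j\in[0,\infty)$, with $z_j=1$ on $J_0$, such that every *surplus*
$$s_j:=m_jz_j-\sum_nv_{nj}y_{nj}$$
is nonnegative. It is *acceptable* if $z_k\le F_k(y_k)$ for all industries and $y_i\in U_i$ for all households. The equilibrium is *Pareto optimal* if no acceptable allocation has $y_i\in U_i^+$ for some $i$.

To state bounds on curvature we use the power means
$$M_r(y_n)=\Big(\sum_ja_{nj}y_{nj}^r\Big)^{1/r},\qquad r\ne0.$$
For $r<0$ the value is $0$ if the sum is infinite. The mean $M_r$ increases with $r$, and for $r<1$ it has elasticity of substitution $1/(1-r)$. Call an allocation an *$r$-plan* if $z_k\le M_r(y_k)$ for all $k\in J_1$ and $M_r(y_i)\ge1$ for all $i\in I$.

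**Definition 2.2.** An economy is *regular* if it satisfies (S) and at least one of (C1), (C2).

**(S)** There are $\beta\ge1$ and $\varepsilon\in(0,\infty]$ such that the following holds for all positive bundles with $(1+\varepsilon)^{-1}\le y_{nj}\le1+\varepsilon$. For industries, $F_k(y_k)\ge M_{-\beta}(y_k)$. For households, $M_{-\beta}(y_i)\ge1$ implies $y_i\in U_i$, and $M_{-\beta}(y_i)>1$ implies $y_i\in U_i^+$.

**(C1)** There is $\alpha\in(0,1]$ such that every acceptable allocation is a $(-\alpha)$-plan.

**(C2)** There are $r\in(0,1)$ and $\bar y\ge1$ such that every acceptable allocation is an $r$-plan with all $y_{nj}\le\bar y$. In this case we put $\alpha=r(1-r)/(4\bar y)$.

**Remark 2.3.** These conditions cover the usual specifications.

(a) Suppose preferences and technologies are finitely nested CES functions, with arbitrary weights. If all elasticities lie in a compact subset of $(0,1)$, then (S) and (C1) hold, because a nest of means of one order is a mean of that order. If feasible bundles are uniformly bounded, a compact subset of $(0,\infty)$ suffices for (S) and (C2). In an exchange economy they are so bounded whenever every purchase is at least a fixed fraction of the supply.

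(b) Additively separable utility with relative risk aversion in $[1+\alpha,1+\beta]$ meets the requirements on households in (S) and (C1). Indeed, the first-order conditions let us normalize the $j$th term by $u_j(1)=0$ and $u_j'(1)=a_{ij}$. Integration then gives
$$a_{ij}(1-y^{-\beta})/\beta\le u_j(y)\le a_{ij}(1-y^{-\alpha})/\alpha .$$

(c) Quadratic bounds of the classical kind also suffice. Consider the inequality $\sum_ja_{ij}(y_{ij}-1)\ge c\sum_ja_{ij}(y_{ij}-1)^2$, with $c>0$. It implies $M_r(y_i)\ge1$ for $r=1/(1+c)$, since $y^r\ge1+r(y-1)-(1-r)(y-1)^2$ for $y\ge0$. Near $\mathbf 1$ it is implied by $M_{-\beta}(y_i)\ge1$ once $\beta+1>2c$, by Taylor's theorem.

### 2.2. The network of an economy

We begin with an accounting lemma.

**Lemma 2.4.** *Let $\rho_{nj}\ge0$ satisfy $\sum_nv_{nk}\rho_{nk}\le m_k$ for all $k\in J_1$, and put $Y_t=\prod_{u<t}\rho_{X_uX_{u+1}}$. Then for every $j\in J$,*
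$$\sum_{i\in I}m_i\sum_{t\ge1}\mathbb E_i[Y_t;\ t\le\tau,\ X_t=j]\le\sum_nv_{nj}\rho_{nj}.$$

*Proof.* Let $w^T_j$ be the left side with $t$ restricted to $t\le T$. Then $w^0=0$, and by the Markov property
$$w_j^{T+1}=\sum_{i\in I}v_{ij}\rho_{ij}+\sum_{k\in J_1}w^T_ka_{kj}\rho_{kj}.$$
If the bound holds for $w^T$, then $w^T_k\le m_k$ on $J_1$, and so it holds for $w^{T+1}$. Let $T\to\infty$. ∎

Put $\pi_{xj}=\mathbb P_x(X_\tau=j)$. For $i\in I$ and $j\in J_0$ define
$$c_{ij}=m_i\pi_{ij},\qquad\kappa_j=m_j-\sum_ic_{ij}.$$
Thus $c_{ij}$ is the value of factor $j$ embodied in the consumption of $i$. In an exchange economy $c_{ij}=v_{ij}$. Lemma 2.4 with $\rho\equiv1$ shows that $\kappa_j\ge0$. This is the part of the factor that is reinvested forever.

**Definition 2.5.** The *walk* of the economy is the Markov chain on $\mathcal V=I\cup J_0$ with
$$P(i,j)=c_{ij}/m_i,\qquad P(j,i)=c_{ij}/m_j,$$
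killed at $j$ with probability $\kappa_j/m_j$. A state is *recurrent* if the walk started there returns almost surely, and *transient* otherwise.

We recall some standard potential theory (see [16]). The operator $P$ is a self-adjoint contraction of $\ell^2(\mathcal V,m)$, with energy form
$$\mathcal E(f)=\langle f,(1-P)f\rangle=\sum_{i,j}c_{ij}(f_i-f_j)^2+\sum_j\kappa_jf_j^2 .$$
The *capacity* $\operatorname{Cap}(B)$ of a finite set $B\subseteq\mathcal V$ is the infimum of $\mathcal E(f)$ over finitely supported $f$ with $f=1$ on $B$. Allowing all $f\in\ell^2(m)$ with $f=1$ on $B$ gives the same infimum. If $h_B(x)$ is the probability that the walk from $x$ visits $B$, then $Ph_B\le h_B$ and
$$\operatorname{Cap}(B)=\sum_{x\in B}m_x\big(1-Ph_B(x)\big).\tag{1}$$
Indeed, among functions supported in a finite set $\Lambda\supseteq B$, the minimizer is the probability of visiting $B$ before leaving $\Lambda$. Its energy is given by the analogue of (1), and one lets $\Lambda$ increase to $\mathcal V$. In particular, $x$ is recurrent if and only if $\operatorname{Cap}(\{x\})=0$.

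The same facts hold for any countable graph with conductances whose sum at each vertex is finite. If such a graph is connected, its vertices are all recurrent or all transient. In the recurrent case there are finitely supported functions with values in $[0,1]$ that tend to $1$ pointwise and whose energies tend to $0$. We call them a *null sequence*. A half-line with conductances $W_n>0$ is recurrent if and only if $\sum_n1/W_n=\infty$.

## 3. Recurrence and Pareto optimality

For a finite set $B$ of factors, let $\operatorname{Sur}(B)$ be the supremum of $\sum_{j\in B}s_j$ over acceptable allocations. This is the value that can be withdrawn from $B$ without harming anyone.

**Theorem 3.1.** *In a regular economy, a household $i$ has $y_i\in U_i^+$ in some acceptable allocation if and only if $i$ is transient. Hence the equilibrium is Pareto optimal if and only if every household is recurrent. Moreover, for every finite $B\subseteq J_0$,*
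$$\frac{\varepsilon}{1+\varepsilon}\cdot\frac{\operatorname{Cap}(B)}{\beta}\le\operatorname{Sur}(B)\le\frac{\operatorname{Cap}(B)}{\alpha},\tag{2}$$
*where $\varepsilon/(1+\varepsilon)$ is read as $1$ if $\varepsilon=\infty$.*

Following Debreu [11], define the *coefficient of resource utilization* $R$ as the infimum of those $\lambda>0$ for which some acceptable allocation uses at most the fraction $\lambda$ of every factor.

**Theorem 3.2.** *If (C1) holds and (S) holds with $\varepsilon=\infty$, then*
$$\|P\|^{2/\alpha}\le R\le\|P\|^{2/\beta},$$
*where $\|P\|$ is the norm of $P$ on $\ell^2(m)$.*

When all elasticities of substitution equal $1/2$, we may take $\alpha=\beta=1$. Then $\operatorname{Sur}(B)=\operatorname{Cap}(B)$ and $R=\|P\|^2$ exactly. The equivalence of $R<1$ with $\|P\|<1$ resembles the description of nonamenable spaces by "Ponzi schemes" in [4].

We prove the upper bounds on gains in Section 3.1 and construct improvements in Section 3.2.

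### 3.1. Finitely supported welfare weights

The first lemma eliminates production. Let $\nu=\sum_im_i\mathbb P_i$, a measure on paths of the chain $(X_t)$. Note that $\nu(X_0=i,\ X_\tau=j)=c_{ij}$.

**Lemma 3.3.** *Let $\gamma>0$ and let $(y,z)$ be a $(-\gamma)$-plan. There is a function $Y$ of the path, positive $\nu$-almost everywhere, such that*
$$\mathbb E_iY^{-\gamma}\le M_{-\gamma}(y_i)^{-\gamma}\quad(i\in I),\qquad\int_{X_\tau=j}Y\,d\nu\le m_j-s_j\quad(j\in J_0).$$

*Proof.* Put $\rho_{nj}=y_{nj}/z_j$ if $v_{nj}>0$ and $z_j>0$, and $\rho_{nj}=0$ otherwise. Since surpluses are nonnegative, Lemma 2.4 applies. It gives the second inequality for $Y=Y_\tau$.

If $M_{-\gamma}(y_n)>0$ and $a_{nj}>0$, then $y_{nj}>0$ and hence $z_j>0$. If $j$ is produced, this in turn gives $M_{-\gamma}(y_j)>0$. So $z$ and $\rho$ are positive along $\mathbb P_i$-almost every path. For $t\ge1$ put
$$Z_t=\big(Y_{t\wedge\tau}\,z_{X_{t\wedge\tau}}\big)^{-\gamma}.$$
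On the event that $t<\tau$ and $X_t=k$, the conditional expectation of $Z_{t+1}$ is
$$Y_t^{-\gamma}\sum_ja_{kj}y_{kj}^{-\gamma}\le Y_t^{-\gamma}z_k^{-\gamma}=Z_t .$$
Thus $Z$ is a nonnegative supermartingale. It has $\mathbb E_iZ_1=M_{-\gamma}(y_i)^{-\gamma}$ and converges to $Y^{-\gamma}$. Fatou's lemma gives the first inequality. ∎

In the next inequality $f_i^2$ is a welfare weight, and $f_j^2$ rescales the price of factor $j$.

**Lemma 3.4.** *Let $0<\gamma\le1$ and let $(y,z)$ be a $(-\gamma)$-plan. For every finitely supported $f$ on $\mathcal V$,*
$$\sum_{i\in I}m_if_i^2\big(1-M_{-\gamma}(y_i)^{-\gamma}\big)+\gamma\sum_{j\in J_0}f_j^2s_j\le\mathcal E(f).\tag{3}$$
*Consequently $\gamma\sum_{j\in B}s_j\le\operatorname{Cap}(B)$ for finite $B\subseteq J_0$, and $y_i=\mathbf 1$ for every recurrent household $i$.*

*Proof.* Take $Y$ from Lemma 3.3 and put $x=1+\gamma(Y-1)$. By concavity $x\ge Y^\gamma>0$. For real $p,q$ it follows that
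$$p^2(1-Y^{-\gamma})+\gamma q^2(1-Y)\le p^2+q^2-\Big(\frac{p^2}x+q^2x\Big)\le(p-q)^2 .$$
Put $p=f_{X_0}$ and $q=f_{X_\tau}$, and integrate against $\nu$. Both terms on the left are integrable, by Lemma 3.3 and finiteness of the support. The right side integrates to $\sum c_{ij}(f_i-f_j)^2$. Furthermore
$$\int_{X_\tau=j}(1-Y)\,d\nu\ge(m_j-\kappa_j)-(m_j-s_j)=s_j-\kappa_j .$$
Since $\gamma\le1$, this gives (3).

All terms on the left of (3) are nonnegative. This yields the bound by capacity, and shows that $M_{-\gamma}(y_i)=1$ if $i$ is recurrent. The allocation is also a $(-\gamma/2)$-plan, so $M_{-\gamma/2}(y_i)=1$ as well. The two equalities give $\sum_ja_{ij}(y_{ij}^{-\gamma/2}-1)^2=0$. ∎

Case (C2) is reduced to this situation by shrinking the reallocation.

**Lemma 3.5.** *Let $0<r<1$ and $\bar y\ge1$, and let $(y,z)$ be an $r$-plan with all $y_{nj}\le\bar y$. Put $\alpha=r(1-r)/(4\bar y)$. Then*
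$$y'=1+\alpha(y-1),\qquad z'=1+\alpha(z-1)$$
*is a $(-1)$-plan with surpluses $\alpha s_j$.*

*Proof.* The claim about surpluses follows by linearity. It remains to show, for each buyer $n$, that
$$M_{-1}(y_n')\ge1+\alpha\big(M_r(y_n)-1\big).\tag{4}$$
Let $\mu$ and $w$ be the mean and variance of $y_n$ under the weights $a_{nj}$. If $\mu=0$ then (4) is an equality, so assume $\mu>0$.

For $x\ge0$ we have
$$1+r(x-1)-x^r=r(1-r)\int_1^x(x-u)u^{r-2}\,du\ge\frac{r(1-r)(x-1)^2}{2\max(1,x)},$$
using $u^{r-2}\ge1$ for $u\le1$ and $u^{r-2}\ge u^{-3}$ for $u\ge1$. Average this over $x=y_{nj}/\mu$, for which $\max(1,x)\le\bar y/\mu$. Since $M_r(y_n)\le\mu$, we obtain
$$\mu-M_r(y_n)\ge\mu\Big(1-\big(M_r(y_n)/\mu\big)^r\Big)\ge\frac{r(1-r)w}{2\bar y}=2\alpha w.\tag{5}$$

The bundle $y_n'$ has mean $\mu'=1+\alpha(\mu-1)$, variance $\alpha^2w$, and entries at least $1/2$. Averaging the identity
$$\frac1x=\frac1{\mu'}-\frac{x-\mu'}{\mu'^2}+\frac{(x-\mu')^2}{\mu'^2x}$$
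over these entries gives
$$M_{-1}(y'_n)\ge\frac{\mu'}{1+2\alpha^2w/\mu'}\ge\mu'-2\alpha^2w.$$
Together with (5), this proves (4). ∎

### 3.2. Improvements from superharmonic functions

**Lemma 3.6.** *Let $\beta\ge1$, $b\ge0$ and $g:\mathcal V\to[0,\infty)$, with $b+g>0$ and $Pg\le g$. There is a $(-\beta)$-plan such that*
$$M_{-\beta}(y_i)=\Big(\frac{b+g_i}{b+(Pg)_i}\Big)^{1/\beta}\quad(i\in I),\qquad1-\frac{s_j}{m_j}\le\Big(\frac{b+(Pg)_j}{b+g_j}\Big)^{1/\beta}\quad(j\in J_0).\tag{6}$$
*Some industries may be shut down, with $y_k=0$ and $z_k=0$. All other bundles are positive. If $b=1$ and $g\le e$ for a constant $e$, their entries lie in $[(1+e)^{-1},1+e]$.*

*Proof.* We average $g$ both up and down the supply chain. For $x\in I\cup J$ put
$$G_x=\sum_{j\in J_0}\pi_{xj}g_j.$$
Let $\Gamma_{ij}$ be the expected number of visits of $X$ to the good $j$ up to time $\tau$, starting from $i$. Put
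$$H_i=g_i\quad(i\in I),\qquad H_j=\frac1{m_j}\sum_{i\in I}m_ig_i\Gamma_{ij}\quad(j\in J).$$
On $I$ we have $G=Pg$ and $H=g$, and on $J_0$ we have $G=g$ and $H=Pg$. Conditioning on the first and on the last step gives
$$G_n=\sum_ja_{nj}G_j\quad(n\in N),\qquad m_jH_j=\sum_nv_{nj}H_n\quad(j\in J).\tag{7}$$
The function $H$ is finite on $J_0$, and every buyer leads to a factor in finitely many steps. By (7), $H$ is finite everywhere.

Call $x\in I\cup J$ *active* if $X$ can visit $x$ when started from some household. Households are active, and active buyers buy only active goods. At active points $G$ is finite by (7), and both $b+G$ and $b+H$ are positive.

Shut down the inactive industries. For active buyers $n$ and active industries $k$ put
$$y_{nj}=\Big(\frac{b+H_n}{b+G_j}\Big)^{1/\beta},\qquad z_k=\Big(\frac{b+H_k}{b+G_k}\Big)^{1/\beta}.$$
The first identity in (7) gives $M_{-\beta}(y_n)^\beta=(b+H_n)/(b+G_n)$. The second, with Jensen's inequality, gives for every active good $j$
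$$\sum_nv_{nj}y_{nj}\le m_j\Big(\frac{b+H_j}{b+G_j}\Big)^{1/\beta}.$$
Inactive goods are not demanded. So $z_k=M_{-\beta}(y_k)$ and $s_k\ge0$ on $J_1$, and (6) holds. Since $Pg\le g$, we have a $(-\beta)$-plan.

Finally, suppose $g\le e$. Then $G\le e$. Also $H\le e$, since $\sum_im_i\Gamma_{ij}\le m_j$ by Lemma 2.4. This gives the last claim. ∎

*Proof of Theorem 3.1.* Consider an acceptable allocation. Under (C1), apply Lemma 3.4 to it with $\gamma=\alpha$. Under (C2), apply Lemma 3.4 with $\gamma=1$ to the plan from Lemma 3.5. In both cases we obtain the upper bound in (2), and $y_i=\mathbf 1\notin U_i^+$ for every recurrent household.

Conversely, let $B\subseteq\mathcal V$ be finite and let $e$ be finite with $0<e\le\varepsilon$. Apply Lemma 3.6 with $b=1$ and $g=eh_B$. By (S), the resulting plan is acceptable. If $B=\{i\}$ for a transient household $i$, then $Ph_B(i)<1$. Hence $M_{-\beta}(y_i)>1$ and $y_i\in U_i^+$. If $B\subseteq J_0$, then (6) and the inequality $(1-u)^{1/\beta}\le1-u/\beta$ give
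$$s_j\ge\frac{e}{(1+e)\beta}\,m_j\big(1-Ph_B(j)\big)\qquad(j\in B).$$
Sum over $B$, use (1), and let $e\uparrow\varepsilon$. ∎

*Proof of Theorem 3.2.* Suppose an acceptable allocation has $m_j-s_j\le\lambda m_j$ on $J_0$. Take $Y$ from Lemma 3.3 with $\gamma=\alpha$. By Hölder's inequality, $\int_{X_\tau=j}Y^\alpha d\nu\le\lambda^\alpha m_j$. Hence, for $f\in\ell^2(m)$,
$$|\langle f,Pf\rangle|\le2\int|f_{X_0}|Y^{-\alpha/2}\,|f_{X_\tau}|Y^{\alpha/2}\,d\nu\le2\lambda^{\alpha/2}\|f1_I\|\,\|f1_{J_0}\|\le\lambda^{\alpha/2}\|f\|^2 .$$
This proves the lower bound.

The upper bound is trivial if $\|P\|=1$. Otherwise let $\|P\|<q<1$. Choose a positive $h\in\ell^2(m)$ and put $g^0=\sum_{t\ge0}q^{-t}P^th$, so that $Pg^0\le qg^0$. Let $g=qg^0$ on $I$ and $g=g^0$ on $J_0$. Then $Pg\le g$ on $I$ and $Pg\le q^2g$ on $J_0$. Lemma 3.6 with $b=0$, together with (S), gives $R\le q^{2/\beta}$. Let $q\downarrow\|P\|$. ∎

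## 4. Cass's criterion

### 4.1. The table of transactions

Computing $c_{ij}$ requires a Leontief inverse. When value added is not negligible, this can be avoided. Regard each transaction $v_{nj}$ as an undirected edge of conductance $v_{nj}$ on $I\cup J$. The resulting *transaction network* has energy
$$\mathcal T(f)=\sum_{n,j}v_{nj}(f_n-f_j)^2\le4\|f\|^2_{\ell^2(m)}.$$
Write $\operatorname{Cap}_{\mathcal T}$ for its capacity.

**Proposition 4.1.** *Suppose $\sum_{j\in J_0}a_{kj}\ge\eta>0$ for every industry $k$. Then for finite $B\subseteq\mathcal V$,*
$$\operatorname{Cap}_{\mathcal T}(B)\le\operatorname{Cap}(B)\le(1+4/\eta)^2\operatorname{Cap}_{\mathcal T}(B).$$
*So if the economy is regular, the equilibrium is Pareto optimal if and only if every household is recurrent in the transaction network.*

*Proof.* Let $A$ be the matrix $(a_{kl})_{k,l\in J_1}$, acting on $\ell^2(J_1,m)$. By Cauchy–Schwarz, $(Au)_k^2\le(1-\eta)\sum_la_{kl}u_l^2$. Hence $\|A\|^2\le1-\eta$ and $\|(1-A)^{-1}\|\le2/\eta$.

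Extend $f\in\ell^2(\mathcal V,m)$ to $J_1$ by $\hat f_k=\sum_j\pi_{kj}f_j$. On $J_1$ this is $\sum_{t\ge0}A^t$ applied to the square-summable function $k\mapsto\sum_{j\in J_0}a_{kj}f_j$. So $\hat f\in\ell^2(m)$, and $\hat f_k=\sum_ja_{kj}\hat f_j$ on $J_1$. On expanding the squares in $\mathcal T(\hat f)$, the terms from $J_1$ cancel, leaving
$$\mathcal T(\hat f)=\sum_{x\in\mathcal V}m_xf_x^2-2\sum_{i,j}c_{ij}f_if_j=\mathcal E(f).$$
This proves the first inequality.

Now let $h\in\ell^2(I\cup J,m)$, let $f$ be its restriction to $\mathcal V$, and put $u=h-\hat f$. Then $u$ vanishes off $J_1$, and
$$((1-A)u)_k=\sum_ja_{kj}(h_k-h_j).$$
By Jensen's inequality the right side has squared norm at most $\mathcal T(h)$. Therefore
$$\mathcal E(f)^{1/2}\le\mathcal T(h)^{1/2}+2\|u\|\le(1+4/\eta)\mathcal T(h)^{1/2}.\qquad∎$$

We need one more notion. Let $d_j=\sum_{i\in I}v_{ij}$ be the consumption of good $j$. A set $C$ of households *takes a share $\eta$* of a set $B$ of goods if there are $\theta_i\ge0$, with $\sum_{i\in C}\theta_i=\eta$, such that $v_{ij}\ge\theta_id_j$ for all $i\in C$ and $j\in B$. For bounded $f$ we then write $\bar f(C)=\eta^{-1}\sum_{i\in C}\theta_if_i$. Jensen's inequality gives
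$$\eta\sum_{j\in B}d_j\big(\bar f(C)-f_j\big)^2\le\sum_{i\in C,\ j\in B}v_{ij}(f_i-f_j)^2.\tag{8}$$

### 4.2. Unequal lifetimes

Consider an exchange economy in which each good has a date $t\ge0$. The goods of each date have finite, positive total value. Write $V(L)$ for the total value of the goods with dates in $L$.

Each household has a *lifetime*, a finite interval of dates outside which it buys nothing. We assume that each date lies in finitely many distinct lifetimes, and that any two consecutive dates lie in a common lifetime. The lifetimes that are maximal under inclusion can then be listed as $L_0,L_1,\dots$, with both endpoints strictly increasing, and consecutive ones overlap.

**Theorem 4.2.** *Suppose such an economy is regular, and that for some $\eta>0$ and all $n$ the set $C_n$ of households with lifetime $L_n$ takes a share $\eta$ of the goods with dates in $L_n$. Then the equilibrium is Pareto optimal if and only if*
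$$\sum_n\frac1{V(L_n\cap L_{n+1})}=\infty .$$

No bound is placed on lifetimes, interest rates or relative prices. For $L_n=\{n,n+1\}$ we recover the classical series.

*Proof.* Put $Q(g)=\sum_nV(L_n\cap L_{n+1})\,(g(n+1)-g(n))^2$. The network of the economy is connected. By Theorem 3.1 it suffices to show that it is recurrent if and only if the half-line with energy $Q$ is.

Let $g$ be finitely supported. For each household choose an $L_n$ containing its lifetime, and for each good choose an $L_n$ containing its date. Let $f$ take the value $g(n)$ there; then $f\in\ell^2(m)$. By the assumption on shares, the indices $n$ with $t\in L_n$ form an interval of at most $1/\eta$ integers. So if $i$ buys a good $j$ of date $t$,
$$(f_i-f_j)^2\le\eta^{-1}\sum_{n:\ t\in L_n\cap L_{n+1}}(g(n+1)-g(n))^2 .$$
Thus $\mathcal E(f)\le Q(g)/\eta$, and recurrence of the half-line implies recurrence of the network.

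Conversely, let $f$ be finitely supported and put $g(n)=\bar f(C_n)$. For each good $j$ with date in $L_n\cap L_{n+1}$ use
$$(g(n+1)-g(n))^2\le2(g(n+1)-f_j)^2+2(g(n)-f_j)^2.$$
Multiplying by $m_j=d_j$, summing, and applying (8) gives $\eta Q(g)\le4\mathcal E(f)$. By dominated convergence, a null sequence for the network therefore yields one for the half-line. ∎

### 4.3. Many sectors

Suppose the factors are labour $\ell_t$ at each date $t\ge0$, together with initial stocks, which are used only by industries of date $0$. There are countably many industries at each date. An industry of date $t$ uses $\ell_t$, with cost share at least $\eta>0$, and may use any produced goods of dates $t-1$ and $t$. Each household buys goods of at most two consecutive dates.

Let $K_t$ be the value of the goods of date $t$ used by industries of date $t+1$. Let $e_{it}$ be the spending of household $i$ at date $t$, and put
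$$D_t=\sum_i\frac{e_{it}\,e_{i,t+1}}{e_{it}+e_{i,t+1}},$$
with $0/0=0$. We assume $K_t+D_t>0$ for all $t$.

**Theorem 4.3.** *If such an economy is regular, the equilibrium is Pareto optimal if and only if*
$$\sum_t\frac1{K_t+D_t}=\infty .$$

This covers multisector versions of Diamond's model [12]. It also covers efficiency in the sense of Malinvaud, by taking one household for each dated consumption good. Then $D_t=0$, and the criterion is $\sum_t1/K_t=\infty$. The relative sizes of the sectors, and the links between them, may change arbitrarily over time.

*Proof.* Assign date $0$ to the initial stocks. The goods of date $t$ have total value at most $(1+2/\eta)m_{\ell_t}$, and the transaction network is connected.

For a finitely supported function $g$ of the date, let $\tilde g$ equal $g(t)$ on goods of date $t$, and $\sum_te_{it}g(t)/m_i$ at household $i$. Then $\tilde g\in\ell^2(m)$ and
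$$\mathcal T(\tilde g)=\sum_t(K_t+D_t)\,(g(t+1)-g(t))^2 .$$
No other choice of values at the households gives smaller energy. If the series diverges, this identity shows that the transaction network is recurrent.

Conversely, let $f$ be finitely supported and put $g(t)=f_{\ell_t}$. Let $f'$ equal $\tilde g$ on goods and $f$ on households. The bound on labour shares gives
$$\sum_{k\in J_1}m_k(f_k-f_k')^2\le\mathcal T(f)/\eta .$$
For an initial stock $j$,
$$m_j(f_j-g(0))^2\le2\sum_kv_{kj}\big[(f_j-f_k)^2+(f_k-g(0))^2\big].$$
Summing, we find $\|f-f'\|^2\le5\mathcal T(f)/\eta$. Hence
$$\mathcal T(\tilde g)\le\mathcal T(f')\le\big(1+2\sqrt{5/\eta}\big)^2\mathcal T(f).$$
So recurrence of the transaction network implies that the series diverges. Now apply Proposition 4.1. ∎

### 4.4. Uncertainty

Let the date-events form a countable rooted tree, and write $\sigma^-$ for the parent of $\sigma$. Each good belongs to a node, and an industry belongs to the node of its output. Each household is born at a node, so Pareto optimality is conditional on the event of birth, as in [3, 10]. Let $V(\sigma)\in(0,\infty)$ be the total value of the goods at $\sigma$. We assume the following, for some $\eta\in(0,1]$ and some integer $L\ge1$.

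(i) An industry at $\sigma$ buys only at $\sigma$ and $\sigma^-$, and factors make up at least the share $\eta$ of its costs.

(ii) A household born at $\sigma$ buys only at $\sigma$ and at descendants at most $L$ steps later.

(iii) The goods at the children of $\sigma$ have total value at most $V(\sigma)/\eta$.

(iv) Consumption at $\sigma$ has value at least $\eta V(\sigma)$. The set $C_\sigma$ of households born at $\sigma$ takes a share $\eta$ of the goods at $\sigma$ and its children.

**Theorem 4.4.** *If such an economy is regular, the equilibrium is Pareto optimal if and only if the event tree is recurrent when the edge from $\sigma^-$ to $\sigma$ has conductance $V(\sigma)$.*

*Proof.* Let $Q$ be the energy of the tree. Given a finitely supported $g$ on the tree, let $f=g(\sigma)$ on the goods at $\sigma$ and on $C_\sigma$. Then $f\in\ell^2(m)$ by (ii) and (iii).

Each transaction joins a node $\sigma$ to itself or to an ancestor at most $L$ steps earlier. The transactions joining $\sigma$ to its strict ancestors have total value at most $2V(\sigma)$. Bound each squared difference by $L$ times the sum of the squared increments of $g$ along the last $L$ edges leading to $\sigma$. By (iii), we obtain $\mathcal T(f)\le2L^2\eta^{-L}Q(g)$. So if the tree is recurrent, Proposition 4.1 shows that the equilibrium is Pareto optimal.

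Conversely, suppose it is Pareto optimal. Then it is also Pareto optimal in the exchange economy obtained by freezing production, whose goods are those with $d_j>0$. The network of that economy is connected by (iv). It is recurrent by the second half of the proof of Theorem 3.1, which uses only (S). For finitely supported $f$ on this network put $g(\sigma)=\bar f(C_\sigma)$. Compare $g(\sigma)$ and $g(\sigma^-)$ with $f_j$ for the goods $j$ at $\sigma$. By (iv) and (8),
$$\eta^2Q(g)\le2\sum_{i\in I,\ j\in J}v_{ij}(f_i-f_j)^2 .$$
So a null sequence for the network yields one for the tree. ∎

The theorem remains true if capital must be installed before the next event is known. Record an installation at $\sigma$ as purchases by the industries at the children of $\sigma$, each paying the present value of its rental. The timing constraint says that these purchases must all change in the same proportion. This only removes allocations, so the first half of the proof is unaffected. The second half does not alter production.

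## 5. Examples

### 5.1. The whole network matters

Every countable weighted graph with finite positive weighted degrees arises from an exchange economy, with its edges subdivided. Take a good for each vertex, and for each edge a household that spends twice the conductance on each endpoint. With CES utility of elasticity $1/2$, the economy is regular. Deciding Pareto optimality therefore includes deciding recurrence for arbitrary networks. For instance, the economy built on the lattice $\mathbb Z^d$ is Pareto optimal if and only if $d\le2$.

Aggregates do not suffice even with two goods per date. Let good $k\in\{1,2\}$ of date $t$ have value $2^t$ if $k+t$ is even, and value $1$ otherwise. Generation $t$ consumes half of each good of dates $t$ and $t+1$, and the initial old consume the other half at date $0$. Utilities are CES with elasticity $1/2$.

If each generation is a single household, the equilibrium is inefficient by Theorem 4.2. Suppose instead that each generation consists of two households, one for each kind of good. The network then consists of two half-lines, each with infinitely many edges of conductance $1/2$, so the equilibrium is Pareto optimal. Prices and the consumption of each generation are the same in the two cases.

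### 5.2. An inefficient golden rule

Suppose a cohort of unit size is born at each date $t\in\mathbb Z$, and the fraction $b_k=(1+k)^{-\delta}$ survives to age $k$. We take $\delta>1$, so that life expectancy and population are finite. At each date $j\ge0$ every living person is endowed with one unit of a single good. A cohort has utility $\sum_kb_ku(y_k)$, summed over the ages it reaches at nonnegative dates, where $u$ has constant relative risk aversion greater than $1$.

With constant prices and fair annuities, everyone consumes one unit. This is the golden rule, since the rate of interest equals the rate of growth. Cass's series diverges.

**Proposition 5.1.** *This equilibrium is Pareto optimal if and only if $\delta\ge2$.*

*Proof.* The economy is regular by Remark 2.3(b). Its network is connected, with $c_{tj}=b_{j-t}$ for $j\ge\max(t,0)$.

Let $\delta\ge2$. Give the cohort and the good of date $x$ the value $f^n(x)=\max(0,1-|x|/n)$. For each $k$, at most $4n$ dates $t$ have $f^n(t)\ne f^n(t+k)$. Hence
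$$\mathcal E(f^n)\le4n\sum_kb_k\min(k/n,1)^2\le8 .$$
The edge differences of $f^n$ are thus bounded in $\ell^2(c)$. They tend to $0$ pointwise, and hence weakly. By Mazur's lemma, there are convex combinations of the $f^n$ whose energies tend to $0$. These equal $1$ at the good of date $0$, so the network is recurrent.

Let $\delta<2$, and let $f$ be finitely supported. Put $B_n=\{2^n,\dots,2^{n+1}-1\}$. Let $\xi_n$ and $\zeta_n$ be the averages of $f$ over the cohorts and over the goods with dates in $B_n$. For $l\in\{1,2\}$ there are at least $4^n$ pairs $(t,j)\in B_n\times B_{n+l}$, and each has $c_{tj}\ge2^{-(n+3)\delta}$. By Jensen's inequality,
$$|\xi_n-\zeta_{n+l}|\le2^{(n+3)\delta/2-n}\,\mathcal E(f)^{1/2}.$$
These coefficients are summable, and $\zeta_n=0$ for large $n$. So $|\zeta_1|\le C\,\mathcal E(f)^{1/2}$ for a constant $C$ depending only on $\delta$. There is therefore no null sequence, and the network is transient. ∎

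### 5.3. The curvature assumptions cannot be dropped

An exchange equilibrium with Leontief preferences is Pareto optimal whatever its network. Such an economy satisfies (C1), so (S) is needed.

The next example shows that (C1) cannot be extended to unit elasticity, and that the bound $\bar y$ in (C2) is needed. Beyond these limits, prices and quantities no longer determine the answer.

**Proposition 5.2.** *There are equilibrium values $v_{ij}$ for an exchange economy with the following property. If all households have CES utility with a common elasticity $\omega\in(0,\infty)$, the equilibrium is Pareto optimal if and only if $\omega<1$.*

*Proof.* Put $A_0=2$ and $A_{t+1}=2^{A_t+1}$. Let household $t\ge0$ spend $A_t$ on good $t$ and $1$ on good $t+1$. The network is a half-line with conductances $A_0,1,A_1,1,\dots$, so it is recurrent. For $\omega<1$, Theorem 3.1 shows that the equilibrium is Pareto optimal.

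Now give household $t$ the bundle $y_t=(1/2,\ 1+2^{A_t})$. Half of good $0$ is left over. The demand for good $t+1$ is
$$1+2^{A_t}+A_{t+1}/2=1+A_{t+1},$$
which equals its supply. Since $2^{-A_t}(1+2^{A_t})>1$, the geometric mean of $y_t$, weighted by budget shares, exceeds $1$. So does every power mean of positive order. For $\omega\ge1$, every household is strictly better off. ∎
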